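\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb E}\def\mP{\mathbb P}\def\R{\mathbb R}\def\mL{\mathbb L}
\def\sF{\mathscr F}\def\sG{\mathscr G}\def\cS{\mathcal S}
\def\sA{\mathsf A}\def\dif{\mathrm d}\def\eps{\varepsilon}
\def\Lip{\operatorname{Lip}}\def\Var{\mathrm{Var}}\def\1{\mathbf 1}

\begin{document}

\title[SDEs with jumps and singular coefficients]{SDEs with jumps and
singular coefficients: well-posedness and ergodicity without PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Xie and Zhang on strong
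well-posedness and gradient estimates for non-degenerate SDEs with
multiplicative L\'evy jumps, Sobolev noise coefficients and $L^q(L^p)$ drift.
We then deduce their ergodic theorem for such equations. The proof solves no
PDE and makes no change of measure. It compares the solution with a Gaussian
walk over dyadic time scales. Orthogonality of martingale differences gives an
integration by parts inequality that loses only the square root of the number
of scales, and this is enough for uniqueness. One hypothesis on the small jumps
turns out to be unnecessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a probability space with a filtration $(\sF_t)$ satisfying the usual
conditions. Relative to this filtration, $W$ is a Brownian motion in $\R^d$ and
$N$ is a Poisson random measure with intensity $\dif t\,\nu(\dif z)$, where
$\nu$ is any L\'evy measure on $\R^d$. Write $\tilde N$ for the compensated
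measure. Given $R>0$ and Borel coefficients $\sigma,b,g$, we study
\begin{equation}\label{sde}
\begin{split}
\dif X_t=b_t(X_t)\dif t+\sigma_t(X_t)\dif W_t
&+\int_{|z|<R}g_t(X_{t-},z)\tilde N(\dif t,\dif z)\\
&+\int_{|z|\ge R}g_t(X_{t-},z)N(\dif t,\dif z).
\end{split}
\end{equation}
A strong solution is an adapted c\`adl\`ag process satisfying \eqref{sde} along
which $|b|$, $\|\sigma\|^2$ and $\int_{|z|<R}|g|^2\dif\nu$ are a.s.\ locally
integrable in time. The large jumps contribute a finite sum, so we impose no
condition on them.

For $g=0$, well-posedness with an irregular drift goes back to Zvonkin
\cite{Zv} and Veretennikov \cite{Ve}. Krylov and R\"ockner \cite{KR} treated
additive noise and $b\in L^q(L^p)$ with $\frac dp+\frac2q<1$, and Zhang
\cite{Zh} allowed Sobolev $\sigma$. Xie and Zhang \cite{XZ} added the jumps.
Their proof removes the drift by solving a parabolic integro-differential
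equation. It uses maximal regularity in mixed norms, heat kernel bounds,
Krylov's lemma on a partial differential inequality, Girsanov's theorem,
Khasminskii's lemma, a stochastic Gronwall inequality and the
Bismut--Elworthy--Li formula.

Shorter or more general treatments of the continuous case appear in
\cite{FF,vdL,XXZZ}. All of them rest on maximal regularity, as do the recent
papers \cite{HL,ZZ}. Some methods avoid Zvonkin's transformation under other
hypotheses: see \cite{Da} for bounded drift and additive noise, \cite{Le,Bu}
for H\"older drift, and \cite{CJ} for Sobolev drift.

Our proof uses none of the tools listed above. Beyond standard stochastic
calculus, it needs only Morrey's inequality and the Hardy--Littlewood maximal
theorem. Here is the idea. Let $Z$ be the difference of two solutions with the
same initial value. For $\eps\asymp2^{-n/2}$ put
$$
\rho=\sqrt{|Z|^2+\eps^2},\qquad \zeta=(Z,\eps)/\rho\in\R^{d+1}.
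$$
Uniqueness follows if $\E\log(\rho_T/\eps)=o(n)$. In It\^o's formula, the drift
produces terms $\E\int\Theta_t\,\partial_if_t(\xi_t)\dif t$. Here $f$ is the
drift smoothed at scale $\eps$, $\xi$ is a convex combination of the two
solutions, and $\Theta$ is a polynomial in $\zeta$. We show that such a term is
at most a constant times
\begin{equation}\label{idea}
\sqrt n\,\big(1+\cS(\Theta)\big)\,\|b\|,
\end{equation}
where $\cS$ measures mean-square regularity of order $\frac12$ in time.
Applied to the equation for $\zeta$, this gives
$\cS(\zeta)\lesssim1+\sqrt n\|b\|$. Applied again, to $\log\rho$, it gives
$\E\log(\rho_T/\eps)\lesssim1+n\|b\|^2$. Since $b$ is the sum of a Lipschitz
field and a field of arbitrarily small norm, we obtain $o(n)$. The freezing of
coefficients behind \eqref{idea} also yields Krylov's estimate, the gradient
estimate and irreducibility.

Several ingredients are borrowed. Freezing over one short step is the method of
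\cite{FP,DR,Ro}, and telescoping over dyadic times is in the spirit of
stochastic sewing \cite{Le}. The splitting off of a Brownian component is used
in \cite{PW}. The logarithmic functional comes from \cite{CD,CJ}, convex
combinations of solutions from \cite{GM,KR}, and the separation of $\log\rho$
from the direction $\zeta$ from \cite{Kh}. Our orthogonality argument is a
discrete form of Meyer's approach to Littlewood--Paley inequalities \cite{Me},
and square functions are used to gain the square root of a logarithm in
\cite{BJ}. From \cite{XZ} we keep the absorption of the drift in Krylov's
estimate and the treatment of large jumps. What we have not seen elsewhere is
the inequality \eqref{idea} and its double use.

Section 2 states the results. Section 3 proves two inequalities for general
It\^o processes, and Section 4 derives Krylov's estimate from the first.
Well-posedness is proved in Section 5 and ergodicity in Section 6. The letter
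$c$ denotes a constant that may change from line to line. We write
$x\lesssim y$ for $x\le cy$, and $x\asymp y$ if also $y\lesssim x$.

\section{Statement of main results}

\subsection{Strong well-posedness}
Let $B_R=\{|x|<R\}$ and $\mL^q_p(T)=L^q([0,T];L^p(\R^d))$. In the notation of
\cite{XZ}, set
$$
\Gamma^{j,m}_{a,a'}(g)(t,x)=\int_{a\le|z|<a'}|\nabla_x^jg_t(x,z)|^m\nu(\dif z),
\qquad j=0,1,
$$
where $\nabla_x$ is the weak gradient. We assume:

\medskip\noindent
{\bf (H$^\sigma$)} For some $c_0\ge1$ and $\beta\in(0,1)$, and all $t,x,y$,
$$
c_0^{-1}I\le\sigma_t\sigma_t^*(x)\le c_0I,\qquad
\|\sigma_t(x)-\sigma_t(y)\|\le c_0|x-y|^\beta .
$$

\begin{theorem}\label{main}
Assume {\bf (H$^\sigma$)}. Suppose that for each $T>0$ the function
$\Gamma^{0,2}_{0,R}(g)$ is bounded on $[0,T]\times\R^d$ and
$$
b,\ |\nabla\sigma|,\ \big(\Gamma^{1,2}_{0,R}(g)\big)^{1/2}\in\mL^q_p(T)
\quad\text{for some }p,q\in(2,\infty)\text{ with }\tfrac dp+\tfrac2q<1 .
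$$
Then \eqref{sde} has a unique strong solution for every $\sF_0$-measurable
initial value. The solutions $X_t(x)$ starting from $x\in\R^d$ satisfy
\begin{equation}\label{grad}
|\E\varphi(X_t(x))-\E\varphi(X_t(y))|
\le\frac{c_T}{\sqrt t}\,\|\varphi\|_\infty|x-y|
\end{equation}
for all $0<t\le T$, $x,y\in\R^d$ and bounded Borel $\varphi$.
\end{theorem}

\begin{remark}
This is the first main theorem of \cite{XZ} (Theorem 2.1 in the arXiv version
of May 2017), without its further hypothesis that
$\Gamma^{0,2}_{0,\eps}(g)\to0$ uniformly as $\eps\to0$. Since $p>d$, the
Sobolev map $x\mapsto g_t(x,\cdot)\in L^2(B_R,\nu)$ has a continuous version,
and as usual we work with that version.
\end{remark}

\subsection{Ergodicity}
Now let the coefficients be independent of time, and put
$P_t\varphi(x)=\E\varphi(X_t(x))$. The drift may have a singular part and a
dissipative part:

\medskip\noindent
{\bf (H$^b$)} $b=b_1+b_2$, where $b_1\in L^p(\R^d)$ and, for some $r>-1$ and
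$\kappa_1,\kappa_2,\kappa_3>0$,
$$
x\cdot b_2(x)\le-\kappa_1|x|^{2+r}+\kappa_2,\qquad
|b_2(x)|\le\kappa_3(1+|x|^{1+r}).
$$

\begin{theorem}\label{erg}
Let $p>d\vee2$. Assume {\bf (H$^\sigma$)}, {\bf (H$^b$)} and
$$
|\nabla\sigma|,\ \big(\Gamma^{1,2}_{0,R}(g)\big)^{1/2}\in L^p(\R^d),\qquad
\Gamma^{0,2}_{0,R}(g),\ \Gamma^{0,1}_{R,\infty}(g)\in L^\infty(\R^d).
$$
Then \eqref{sde} has a unique global strong solution, and $P_t$ has exactly one
invariant probability measure $\mu$. It has a density in $L^\gamma(\R^d)$ for
all $1\le\gamma<d/(d-1)$. If $r\ge0$, then
\begin{equation}\label{rate}
|P_t\varphi(x)-\mu(\varphi)|\le c\,e^{-t/c}(1+|x|)
\quad\text{whenever }|\varphi|\le1+|\cdot| .
\end{equation}
If $r>0$, then $\sup_x\|P_t(x,\cdot)-\mu\|_{\Var}\le c\,e^{-t/c}$.
\end{theorem}

\begin{remark}
For $d\ge2$ this contains Theorem 2.10 of \cite{XZ}. For $d=1$ that theorem is
stated with $p>1$, but its proof passes through their Theorem 2.1, which needs
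$p>2$. We claim nothing for $d=1$ and $p\le2$. We do not treat the pure jump
theorems of \cite{XZ} or their ergodic theorem for unbounded noise
coefficients. Nor does our method give Lipschitz moment bounds for the flow.
\end{remark}

\section{Freezing over dyadic time scales}

Let $T\le1$ and $m\in[1,2]$, and let $p,q$ be as in Theorem \ref{main}. Set
$$
h_k=2^{-k}T,\qquad \alpha=\frac d{2p},\qquad
\delta=1-\frac dp-\frac2q>0,\qquad \frac1\varrho=\frac1m-\frac1q .
$$
We write $\|\cdot\|_m$ for the norm of $L^m(\Omega)$ and $\|\cdot\|_{L^m}$ for
that of $L^m(0,T)$. In space we use uniformly local norms:
$$
[f]_p=\sup_x\|f\|_{L^p(x+B_1)},\qquad
[f]_{p,q}=\big\|[f_\cdot]_p\big\|_{L^q}\le\|f\|_{\mL^q_p(T)} .
$$

Let $\gamma_h$ be the density of $\mathcal N(0,hI)$. Put $H_hf=\gamma_h*f$ and
$Q_hf=(H_h|f|^m)^{1/m}$. Then $Q_hQ_{h'}=Q_{h+h'}$, and $[Q_hf]_p\le[f]_p$ by
Minkowski's inequality. For $h\le2$ and $0\le i\le3$,
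\begin{equation}\label{heat}
h^{i/2}\|\nabla^iH_hf\|_\infty+\|Q_hf\|_\infty+h^{1/2}\Lip(Q_hf)
\lesssim h^{-\alpha}[f]_p .
\end{equation}
The first two bounds follow from H\"older's inequality on unit cubes. For the
third, note that $Q_hf(x)$ is the $L^m(\R^d)$ norm of
$f\,\gamma_h(x-\cdot)^{1/m}$, and that
$|\nabla\gamma_h^{1/m}|\lesssim h^{-1/2}\gamma_{2h}^{1/m}$.

We treat the Brownian motion and the small jumps as a single noise. Let
$\mathbb H=\R^{d\times d}\oplus L^2(B_R,\nu;\R^d)$, with Hilbert norm
$\|\cdot\|$. For a predictable $\mathbb H$-valued process
$\sA=(\mathsf s,\mathsf g)$, write
$$
\int\sA_r\,\dif M_r=\int\mathsf s_r\,\dif W_r
+\iint_{|z|<R}\mathsf g_r(z)\tilde N(\dif r,\dif z).
$$
Since $m\le2$, the inequalities of Doob and Lenglart give
\begin{equation}\label{bdg}
\Big\|\sup_{s\le t'\le t}\Big|\int_s^{t'}\sA_r\dif M_r\Big|\Big\|_m
\lesssim\Big\|\Big(\int_s^t\|\sA_r\|^2\dif r\Big)^{1/2}\Big\|_m ,
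\end{equation}
and the same holds conditionally on $\sF_s$.

\begin{definition}
Fix a constant $c_1$. An \emph{admissible process} is a process
$$
\xi_t=\xi_0+V_t+\int_0^t\sA_r\,\dif M_r,\qquad t\le T,
$$
together with a jointly measurable family of \emph{forecasts}
$(\sA^s_r)_{s\le r\le T}$. Here $V$ is adapted, c\`adl\`ag and of finite
variation, $\sA$ is predictable, and $\sA^s$ is $\sF_s$-measurable. Both $\sA$
and $\sA^s$ take values in
$\{(\mathsf s,\mathsf g):\|(\mathsf s,\mathsf g)\|\le c_1,\
\mathsf s\mathsf s^*\ge4I\}$. The \emph{freezing error} is
$$
e_h(t)=\Big\|\int_{(t-h,t]}|\dif V|
+\Big(\int_{t-h}^t\|\sA_r-\sA^{t-h}_r\|^2\dif r\Big)^{1/2}\Big\|_m
\qquad(h\le t\le T),
$$
with $e_h(t)=0$ for $t<h$. We also put
$$
w_n(t)=t^{-\alpha}+\sum_{k=0}^nh_k^{-1/2-\alpha}e_{h_k}(t).
$$
\end{definition}

Given $n$ and $t\in[h_n,T]$, let $k_0$ be the least index with $h_{k_0}\le t$.
Define
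$$
s_k=t-h_k\quad(k_0\le k\le n),\qquad s_{n+1}=t,\qquad s_{n+2}=t+h_n .
$$
Then $s_{n+2}-s_{k_0}\asymp t$. For $k\le n$, both $s_{n+2}-s_{k+1}$ and
$s_{k+2}-s_{k+1}$ are comparable to $h_k$.

\begin{lemma}[A Gaussian walk]\label{walk}
Let $\xi$ be admissible. On an extension of the probability space there are a
filtration $(\sG_k)_{k_0\le k\le n+2}$ with $\sG_k\supset\sF_{s_k}$ and an
adapted sequence $(\eta_k)$ such that
$$
\eta_{n+1}=\xi_t,\qquad \eta_{k+1}=\eta_k+\Delta_k+\psi_k .
$$
Here $\Delta_k$ is $\sG_{k+1}$-measurable and independent of $\sG_k$, with law
$\mathcal N(0,(s_{k+1}-s_k)I)$. Moreover $\psi_{n+1}=0$, and
$\|\psi_k\|_m\lesssim e_{h_k}(t)+\1_{k<n}\,e_{h_{k+1}}(t)$ for $k\le n$.
\end{lemma}

\begin{proof}
The map $\Sigma(\mathsf s)=(\mathsf s\mathsf s^*-I)^{1/2}$ is Lipschitz on the
matrices allowed above. The martingale $\int\mathsf s\,\dif W$ has quadratic
variation $\int(I+\Sigma(\mathsf s)^2)\dif r$. By the representation theorem
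\cite[Theorem II.7.1$'$]{IW}, an extension of the space carries a
$2d$-dimensional Brownian motion $(W',W'')$ with
$$
\int\mathsf s\,\dif W=W'+\int\Sigma(\mathsf s)\,\dif W''.
$$
We keep the symbol $\sF_s$ for the extended filtration. A Brownian motion and a
Poisson random measure for the same filtration are independent
\cite[Theorem II.6.3]{IW}. Hence the increments of $W'$ after $s_k$ are
independent of $\sG_k:=\sF_{s_k}\vee\sigma(W'',N)$.

Let $\Delta_k=W'_{s_{k+1}}-W'_{s_k}$, $\eta_{n+1}=\xi_t$ and
$\eta_{n+2}=\xi_t+\Delta_{n+1}$. For $k\le n$ let
$$
\eta_k=\xi_{s_k}+\int_{s_k}^t\Sigma(\mathsf s^{s_k}_r)\,\dif W''_r
+\int_{s_k}^t\!\int_{|z|<R}\mathsf g^{s_k}_r(z)\tilde N(\dif r,\dif z),
$$
which is $\sG_k$-measurable. The remainder
$\chi_k=\xi_t-\eta_k-(W'_t-W'_{s_k})$ satisfies
$\|\chi_k\|_m\lesssim e_{h_k}(t)$ by \eqref{bdg}, and $\chi_{n+1}=0$. Finally,
$\psi_k=\chi_k-\chi_{k+1}$ for $k\le n$.
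\end{proof}

\begin{lemma}\label{size}
If $\xi$ is admissible and $0<t\le T$, then
$\|Q_{h_n}f(\xi_t)\|_m\lesssim[f]_p\,w_n(t)$.
\end{lemma}

\begin{proof}
For $t<h_n$ this follows from \eqref{heat}. Otherwise let
$U_k=Q_{s_{n+2}-s_k}f$. The law of $\Delta_k$ gives
$\|U_{k+1}(\eta_k+\Delta_k)\|_m=\|U_k(\eta_k)\|_m$. Therefore
$$
\|U_{n+1}(\xi_t)\|_m\le\|U_{k_0}\|_\infty
+\sum_{k=k_0}^n\Lip(U_{k+1})\,\|\psi_k\|_m ,
$$
and \eqref{heat} concludes the proof.
\end{proof}

The next lemma is the key step.

\begin{lemma}[Integration by parts]\label{ibp}
Let $m=2$ and let $\xi$ be admissible. Let $\Theta$ be an adapted real process
with $|\Theta|\le1$, set equal to zero at negative times. For $0<t\le T$,
$$
\big|\E[\Theta_t\,\partial_iH_{h_n}f(\xi_t)]\big|
\lesssim[f]_p\big(t^{-1/2-\alpha}+w_n(t)\Lambda_n(t)\big),
$$
where
$$
\Lambda_n(t)^2=\sum_{k=0}^n\Big(\frac{\|\Theta_t-\Theta_{t-h_k}\|_2^2}{h_k}
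+\frac{e_{h_k}(t)^2}{h_k^2}\Big).
$$
\end{lemma}

\begin{proof}
By \eqref{heat} we may assume $t\ge h_n$. Let $u_k=H_{s_{n+2}-s_k}f$, so that
$u_{n+2}=f$. The variables
$$
D_k=u_{k+1}(\eta_k+\Delta_k)-u_k(\eta_k),\qquad k_0\le k\le n+1,
$$
are martingale differences, and their sum is
$$
f(\eta_{n+2})-u_{k_0}(\eta_{k_0})
-\sum_{k=k_0}^n\big(u_{k+1}(\eta_{k+1})-u_{k+1}(\eta_{k+1}-\psi_k)\big).
$$
We have $\|f(\eta_{n+2})\|_2=\|Q_{h_n}f(\xi_t)\|_2$. So orthogonality, Lemma
\ref{size} and \eqref{heat} give
\begin{equation}\label{orth}
\Big(\sum_k\|D_k\|_2^2\Big)^{1/2}=\Big\|\sum_kD_k\Big\|_2
\lesssim[f]_p\,w_n(t).
\end{equation}

The $D_k$ control the derivatives of $u_k$. Indeed, put $h=s_{k+1}-s_k$, so
that $u_k=H_hu_{k+1}$. For $l=1,2$ the variable
$(\nabla^l\gamma_h/\gamma_h)(\Delta_k)$ is centered, with $L^2$ norm
$ch^{-l/2}$. Hence
$$
\nabla^lu_k(\eta_k)=(-1)^l\,
\E\Big[D_k\,\frac{\nabla^l\gamma_h}{\gamma_h}(\Delta_k)\Big|\sG_k\Big],
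\qquad
\|\nabla^lu_k(\eta_k)\|_2\lesssim h^{-l/2}\|D_k\|_2 .
$$

Now let $\Pi_k=\E[\Theta_{s_k}\partial_iu_k(\eta_k)]$. We must estimate
$\Pi_{n+1}$, and $|\Pi_{k_0}|\lesssim t^{-1/2-\alpha}[f]_p$. For $k\le n$ we
have $\Pi_k=\E[\Theta_{s_k}\partial_iu_{k+1}(\eta_k+\Delta_k)]$, so
\begin{align*}
\Pi_{k+1}-\Pi_k
={}&\E\big[(\Theta_{s_{k+1}}-\Theta_{s_k})\,\partial_iu_{k+1}(\eta_{k+1})\big]\\
&+\E\big[\Theta_{s_k}\big(\partial_iu_{k+1}(\eta_{k+1})
-\partial_iu_{k+1}(\eta_{k+1}-\psi_k)\big)\big].
\end{align*}
Expand the last difference to first order at $\eta_{k+1}$, and bound the
remainder by $\|\nabla^3u_{k+1}\|_\infty|\psi_k|^2$. This gives
\begin{align*}
|\Pi_{k+1}-\Pi_k|\lesssim{}&
\Big(\frac{\|\Theta_{s_{k+1}}-\Theta_{s_k}\|_2}{h_k^{1/2}}
+\frac{\|\psi_k\|_2}{h_k}\Big)\|D_{k+1}\|_2\\
&+[f]_p\,\frac{\|\psi_k\|_2}{h_k^{1/2+\alpha}}\cdot\frac{\|\psi_k\|_2}{h_k}.
\end{align*}
Sum over $k$. The first line contributes at most $c[f]_pw_n(t)\Lambda_n(t)$, by
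Cauchy--Schwarz and \eqref{orth}. So does the second, because
$\|\psi_k\|_2/h_k\lesssim\Lambda_n(t)$.
\end{proof}

\section{Krylov's estimate}

In this section and the next, the hypotheses of Theorem \ref{main} hold on a
fixed bounded time horizon. Multiplying $X$ by a constant, we may assume that
all singular values of $\sigma$ are at least $4$.

The $\mathbb H$-valued function $A_t(x)=(\sigma_t(x),g_t(x,\cdot))$ is bounded,
and $\|\nabla A\|\in\mL^q_p$. Fix $p_*\in(d,p)$. Morrey's inequality
\cite[\S4.5]{EG}, applied to scalar products with unit vectors of $\mathbb H$,
bounds $\|A_t(x)-A_t(y)\|$ by $c|x-y|$ times the $L^{p_*}$ average of
$\|\nabla A_t\|$ over $x+B_{2|x-y|}$. Let $\mathcal M$ be the Hardy--Littlewood
maximal operator, which is bounded on $L^{p/p_*}$ \cite[Chapter I]{St}. With
$F_t=c(\mathcal M\|\nabla A_t\|^{p_*})^{1/p_*}$ we obtain, for a.e.\ $t$ and all
$x,y$,
\begin{equation}\label{F}
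\|A_t(x)-A_t(y)\|\le|x-y|F_t(x),\qquad F\in\mL^q_p .
\end{equation}

Let $(A^j,b^j)$ be the mollification of $(A,b)$ in $x$ at radius $1/j$, and let
$(A^\infty,b^\infty)=(A,b)$. We take $j$ so large that
$\|\sigma^j-\sigma\|\le1$. Then $\|A^j-A\|\le F/j$, and $A^j$ satisfies
\eqref{F} with $F$ mollified. Consider the equations without large jumps
\begin{equation}\label{small}
\dif X_t=b^j_t(X_t)\dif t+A^j_t(X_{t-})\dif M_t,\qquad j\le\infty .
\end{equation}
All constants below are uniform in $j$, in the initial time and in the initial
value. We omit the index $j$ in this section.

Put $F_{s,h}=(\int_s^{s+h}F_r^2\dif r)^{1/2}$. If $|x'-x|\le\sqrt h$, then
\eqref{F}, used twice at the point $x'$, gives
$\|A_r(y)-A_r(x)\|\le(|y-x|+2\sqrt h)F_r(x')$. The infimum of $F_{s,h}(x')$
over such $x'$ is at most $cQ_hF_{s,h}(x)$. So for every path $(y_r)$,
\begin{equation}\label{osc}
\Big(\int_s^{s+h}\|A_r(y_r)-A_r(x)\|^2\dif r\Big)^{1/2}
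\lesssim\Big(\sqrt h+\sup_r|y_r-x|\Big)\,Q_hF_{s,h}(x).
\end{equation}
By Minkowski's inequality,
$[F_{t-h,h}]_p\le\phi_h(t):=(\int_{t-h}^t[F_r]_p^2\dif r)^{1/2}$. H\"older's
inequality and \eqref{heat} then give
\begin{equation}\label{phi}
\phi_h\lesssim h^{1/2-1/q},\qquad
\|\phi_h\|_{L^q(h,T)}\lesssim h^{1/2},\qquad
\|Q_hF_{s,h}\|_\infty\lesssim h^{\delta/2}.
\end{equation}

\begin{lemma}\label{kry}
For each $m\in[1,2]$ there is $T_0>0$ with the following property. Let
$T\le T_0$, let $\tau$ be a stopping time, and suppose that, with
$\xi^\tau_r=\xi_{r\wedge\tau}$,
$$
\xi_t=\xi_0+V_t+\int_0^tA_r(\xi^\tau_{r-})\dif M_r,\qquad
\Big\|\int_{(s,t]}|\dif V|\Big\|_m\le\int_s^tv(r)\dif r,
$$
where $v\in L^m(0,T)$. Then
\begin{equation}\label{kry1}
\Big(\E\int_0^T|f_t(\xi_t)|^m\dif t\Big)^{1/m}
\lesssim T^{\delta/2}\big(1+\|v\|_{L^m}\big)[f]_{p,q}.
\end{equation}
Moreover, with the forecasts $\sA^s_r=A_r(\xi^\tau_s)$, every $h=h_k$ satisfies
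\begin{equation}\label{kry2}
h^{-1}\|e_h\|_{L^m}+h^{-1+1/q}\|e_h\|_{L^\varrho}\lesssim1+\|v\|_{L^m}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K_n(t)=\sup\{\|Q_{h_n}f(\xi_t)\|_m:[f]_p\le1\}$. By \eqref{heat}, $K_n$ is
bounded and right-continuous. For $h\ge h_n$ we have
$Q_h=Q_{h_n}Q_{h-h_n}$, so $\|Q_hf(\xi_s)\|_m\le K_n(s)[f]_p$.

Fix $h=h_k\ge h_n$ and $s=t-h\ge0$. The forecast $\sA^s$ is exact on
$\{\tau\le s\}$. On $\{\tau>s\}$ apply \eqref{osc} with $x=\xi_s$. The
martingale part of $\sup_r|\xi_r-\xi_s|$ has conditional $L^m$ norm at most
$c\sqrt h$, given $\sF_s$. For the finite variation part use
$Q_hF_{s,h}\lesssim1$. We obtain
$$
e_h(t)\lesssim\sqrt h\,K_n(t-h)\,\phi_h(t)+\int_{t-h}^tv(r)\dif r .
$$
By \eqref{phi}, H\"older's inequality and Young's convolution inequality,
\begin{equation}\label{kry3}
h^{-1}\|e_h\|_{L^m}+h^{-1+1/q}\|e_h\|_{L^\varrho}
\lesssim\|K_n\|_{L^\varrho}+\|v\|_{L^m}.
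\end{equation}
Lemma \ref{size} says that $K_n\lesssim w_n$. Since
$\frac12-\alpha-\frac1q=\frac\delta2$ and
$\frac1\varrho-\alpha\ge\frac\delta2$, it follows that
$$
\|K_n\|_{L^\varrho}\lesssim T^{\delta/2}
+\sum_{k\le n}h_k^{\delta/2}\big(\|K_n\|_{L^\varrho}+\|v\|_{L^m}\big).
$$
As $\sum_kh_k^{\delta/2}\lesssim T^{\delta/2}$, for small $T$ we get
$\|K_n\|_{L^\varrho}\lesssim T^{\delta/2}(1+\|v\|_{L^m})$, uniformly in $n$.
Together with \eqref{kry3}, this proves \eqref{kry2}.

H\"older's inequality now gives \eqref{kry1} with $Q_{h_n}f_t$ in place of
$f_t$ on the left. By Fatou's lemma, \eqref{kry1} holds for indicators of
bounded open sets. So $(t,\xi_t)$ spends no time in Lebesgue null sets. Since
$Q_{h_n}f\to|f|$ a.e., Fatou's lemma gives \eqref{kry1} for all $f$.
\end{proof}

\begin{remark}\label{lower}
The proof uses $F$ only through \eqref{F} and the bound $[F]_{p,q}<\infty$,
which survives a decrease of $p$ and $q$. The lemma therefore holds for smaller
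exponents, provided $\delta>0$ and $p\ge2$. If $m=1$ and $F$ does not depend on
time, the restriction $p\ge2$ is not needed, since then $F_{s,h}=\sqrt h\,F$.
\end{remark}

\begin{proposition}\label{sol}
There is $T_0>0$ such that, for $T\le T_0$, every solution $X$ of \eqref{small}
satisfies
\begin{equation}\label{L2}
\Big(\E\int_0^T|f_t(X_t)|^2\dif t\Big)^{1/2}\lesssim T^{\delta/2}[f]_{p,q}.
\end{equation}
With $m=2$ and the forecasts $A_r(X_s)$, its freezing errors satisfy
\begin{equation}\label{err}
\|e_h\|_{L^2}\lesssim h,\qquad \|e_h\|_{L^\varrho}\lesssim h^{1-1/q}
\qquad(h=h_k,\ k\ge0).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $\int_0^T|b_t(X_t)|^m\dif t<\infty$ a.s.\ for some $m\in[1,2]$.
For $m=1$ this is part of the definition of a solution. Let $\tau$ be the first
time at which $\int_0^t|b_r(X_r)|^m\dif r$ reaches a level $L$. Lemma \ref{kry}
applies to
$$
\xi_t=X_{t\wedge\tau}+\int_{t\wedge\tau}^tA_r(X_\tau)\dif M_r,\qquad
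v(r)=\|\1_{r<\tau}b_r(X_r)\|_m .
$$
Fix $\vartheta>1$ so close to $1$ that Remark \ref{lower} allows the exponents
$(p/\vartheta,q/\vartheta)$. Take $f=|b|^\vartheta$ in \eqref{kry1} and let
$L\to\infty$. This shows that $\int_0^T|b_t(X_t)|^{m\vartheta}\dif t<\infty$
a.s. After finitely many such steps we reach $m=2$.

For $m=2$ and $f=b$, \eqref{kry1} gives
$\|v\|_{L^2}\le cT^{\delta/2}(1+\|v\|_{L^2})$. Hence $\|v\|_{L^2}\le1$ for
small $T$, whatever $L$ is. Let $L\to\infty$, and then apply Lemma \ref{kry}
with $\tau=\infty$.
\end{proof}

\begin{corollary}\label{step}
Let $X$ solve \eqref{small} with $X_s=x'$. If $h\le T_0$ and
$|x'-x|\le\sqrt h$, then
$$
\E\sup_{s\le r\le s+h}|X_r-x'|^2\lesssim h,\qquad
\E\Big|X_{s+h}-x'-\int_s^{s+h}A_r(x)\dif M_r\Big|\lesssim h^{(1+\delta)/2}.
$$
\end{corollary}

\begin{proof}
By \eqref{L2} on $[s,s+h]$ we have
$\|\int_s^{s+h}|b_r(X_r)|\dif r\|_2\lesssim h^{(1+\delta)/2}$. With
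\eqref{bdg} this gives the first bound. The second then follows from
\eqref{osc} and \eqref{phi}.
\end{proof}

\section{Strong well-posedness}

\subsection{Stability}
Take $m=2$ and $T\le T_0$. For a process $\Theta$ on $[0,T]$, extended by zero
to $\R$, define
$$
\cS(\Theta)^2=\sup_{h>0}\frac1h\int_\R\E|\Theta_t-\Theta_{t-h}|^2\dif t .
$$
This seminorm is invariant under time shifts. For processes bounded by $1$ we
have $\cS(\Theta\Theta')\le\cS(\Theta)+\cS(\Theta')$. The indicator of a random
interval has $\cS\le\sqrt2$.

\begin{proposition}\label{stab}
For all $a,a'>0$ there is $j_1$ with the following property. If $X$ and $Y$
solve \eqref{small} with indices $j,l\in[j_1,\infty]$ and $X_0=Y_0$, then
$\mP(\sup_{t\le T}|X_t-Y_t|>a)\le a'$.
\end{proposition}

\begin{proof}
We may assume $c_0a^\beta\le1$. Let $\tau=\inf\{t:|X_t-Y_t|>a\}$ and
$Z_t=(X-Y)_{t\wedge\tau}$.

\smallskip\noindent
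(i) \emph{Convex combinations.} For $\theta\in[0,1]$ let
$\xi^\theta=X-\theta Z$. Its noise coefficient and its forecasts are
\begin{align*}
\sA_r&=(1-\theta\1_{r\le\tau})A^j_r(X_{r-})+\theta\1_{r\le\tau}A^l_r(Y_{r-}),\\
\sA^s_r&=(1-\theta\1_{s<\tau})A^j_r(X_s)+\theta\1_{s<\tau}A^l_r(Y_s).
\end{align*}
While $|X-Y|\le a$, both $\sigma^j(X)$ and $\sigma^l(Y)$ lie within distance
$2$ of $\sigma(X)$, whose singular values are at least $4$. So $\xi^\theta$ is
admissible. Its freezing error is at most the sum of those of $X$ and $Y$ and
the term $c\sqrt h\,\mP(t-h<\tau<t)^{1/2}$. Since
$\int\mP(t-h<\tau<t)\dif t\le h$, the bounds \eqref{err} hold for $\xi^\theta$.
Consequently $\|w_n\|_{L^\varrho}\lesssim1$ and
$\|\Lambda_n\|_{L^2}\lesssim\sqrt n\,(1+\cS(\Theta))$ for $n\ge1$.

Integrate Lemma \ref{ibp} in time, using $\frac1q+\frac1\varrho+\frac12=1$ and
$\frac12+\alpha<1-\frac1q$. For every $n\ge1$ and every adapted $\Theta$ with
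$|\Theta|\le1$, we obtain
\begin{equation}\label{key}
\Big|\E\int_0^T\Theta_t\,\partial_iH_{h_n}f_t(\xi^\theta_t)\dif t\Big|
\lesssim\sqrt n\,\big(1+\cS(\Theta)\big)\|f\|_{\mL^q_p(T)} .
\end{equation}

\smallskip\noindent
(ii) \emph{The drift.} Fix $n\ge1$ and put
$$
\eps=\sqrt{h_n},\qquad \rho=\sqrt{|Z|^2+\eps^2},\qquad
\zeta=(Z,\eps)/\rho,\qquad S=\cS(\zeta).
$$
Let $\Psi$ be adapted and $\R^d$-valued, with $|\Psi|\le1$ and
$\cS(\Psi)\lesssim1+S$. We claim that
\begin{equation}\label{drift}
\Big|\E\int_0^{T\wedge\tau}
\frac{\Psi_t\cdot(f_t(X_t)-f_t(Y_t))}{\rho_t}\dif t\Big|
\lesssim\sqrt n\,(1+S)\|f\|_{\mL^q_p(T)} .
\end{equation}
To see this, write
$$
f=H_{h_n}f+\sum_{k>n}H_{h_k}(f-H_{h_k}f).
$$
The series converges in $\mL^q_p(T)$, so by \eqref{L2} we may estimate it term
by term. For $t<\tau$,
$$
\frac{H_{h_n}f_t(X_t)-H_{h_n}f_t(Y_t)}{\rho_t}
=\sum_{i=1}^d\int_0^1\zeta^i_t\,\partial_iH_{h_n}f_t(\xi^\theta_t)\dif\theta,
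$$
and \eqref{key} applies. For the other terms, use
$$
f-H_hf=\sqrt h\sum_i\partial_if^{h,i},\qquad
f^{h,i}=-\frac1{2\sqrt h}\int_0^h\partial_iH_rf\,\dif r,
$$
where $\|f^{h,i}\|_{\mL^q_p(T)}\lesssim\|f\|_{\mL^q_p(T)}$. Since
$1/\rho=\zeta^{d+1}/\eps$, we can apply \eqref{key} at scale $h_k$, separately
with $\theta=0$ and $\theta=1$. The $k$th term contributes at most
$c\,2^{-(k-n)/2}\sqrt k\,(1+S)\|f\|_{\mL^q_p(T)}$. Summing over $k$ proves
\eqref{drift}.

Now write $\dif Z_t=\1_{t\le\tau}(\mathsf b_t\dif t+\mathsf a_t\dif M_t)$, where
$\mathsf b=b^j(X)-b^l(Y)$ and $\mathsf a=A^j(X_-)-A^l(Y_-)$. Given $\iota>0$,
choose $h$ with $\|b-H_hb\|_{\mL^q_p(T)}\le\iota$. Apply \eqref{drift} to
$f=b-H_hb$. The remaining part $H_hb$ has a Lipschitz constant that is
integrable in time, so it contributes a constant $c_\iota$ independent of $n$.
Also $\|A(X)-A(Y)\|\le\rho F(X)$ before $\tau$. Finally, $b^j-b$ and
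$\|A^j-A\|$ tend to zero in $\mL^q_p(T)$. By \eqref{L2} we can therefore choose
$j_1=j_1(n)$ so that, for $j,l\ge j_1$,
\begin{equation}\label{two}
\E\int_0^{T\wedge\tau}\frac{\|\mathsf a_t\|^2}{\rho_t^2}\dif t\lesssim1,\qquad
\Big|\E\int_0^{T\wedge\tau}\frac{\Psi_t\cdot\mathsf b_t}{\rho_t}\dif t\Big|
\le c_\iota+c\,\iota\sqrt n\,(1+S).
\end{equation}
Here and below, $c$ is independent of $\iota$ and $n$.

\smallskip\noindent
(iii) \emph{The direction.} The map $\pi(x)=x/|x|$ on $\R^{d+1}\setminus\{0\}$
has derivative $(I-\pi\otimes\pi)/|x|$, and
$$
|\pi(x+y)-\pi(x)-\nabla\pi(x)y|\lesssim|y|^2/|x|^2 .
$$
This is Taylor's formula for $|y|\le|x|/2$, and is trivial otherwise. Since
$|\zeta|=1$, we have
$|\zeta_{s+h}-\zeta_s|^2=-2\zeta_s\cdot(\zeta_{s+h}-\zeta_s)$. Apply It\^o's
formula to $\zeta=\pi(Z,\eps)$ on $[s,s+h]$. The martingale part has mean zero,
because $\mathsf a$ is bounded and $\rho\ge\eps$. Integrating in $s$ and using
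the first bound in \eqref{two}, we get for $h\le T$
\begin{equation}\label{dir}
\frac1h\int_0^{T-h}\E|\zeta_{s+h}-\zeta_s|^2\dif s
\le c-2\,\E\int_0^{T\wedge\tau}\frac{\Psi_t\cdot\mathsf b_t}{\rho_t}\dif t .
\end{equation}
Here $\Psi_t$ consists of the first $d$ coordinates of
$$
(I-\zeta_t\otimes\zeta_t)\,\bar\zeta_t,\qquad
\bar\zeta_t=\frac1h\int_{t-h}^t\zeta_s\1_{[0,T-h]}(s)\dif s .
$$
The process $\bar\zeta$ is an average of time shifts of $\zeta\1_{[0,T-h]}$.
Hence $\Psi$ is adapted, $|\Psi|\le1$ and $\cS(\Psi)\lesssim1+S$.

Now $S^2$ exceeds the supremum over $h$ of the left side of \eqref{dir} by at
most $2$. The crude bound $|\Psi\cdot\mathsf b|/\rho\le|\mathsf b|/\eps$ shows
first that $S<\infty$. Then \eqref{two} gives
$S^2\le c_\iota+c\,\iota\sqrt n\,(1+S)$, and so
\begin{equation}\label{S}
1+S\le c_\iota+c\,\iota\sqrt n .
\end{equation}

\smallskip\noindent
(iv) \emph{The length.} The inequality $\log(1+u)\le u$ gives
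$\log|x+y|-\log|x|\le(x\cdot y+\frac12|y|^2)/|x|^2$. Apply It\^o's formula to
$\log\rho$, and use \eqref{two} with $\Psi=Z/\rho$, followed by \eqref{S}:
$$
\E\log(\rho_T/\eps)\le c_\iota+c\,\iota\sqrt n\,(1+S)
\le c_\iota+c\,\iota^2n .
$$
We always have $\rho_T\ge\eps$, and $\rho_T\ge a$ on $\{\tau\le T\}$. Hence,
for large $n$,
$$
\mP(\tau\le T)\le\frac{c_\iota+c\,\iota^2n}{\log(a/\sqrt T)+\frac n2\log2}.
$$
Choose $\iota$ small, then $n$ large, and then $j_1=j_1(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

(i) \emph{The equation without large jumps.} Proposition \ref{stab} with
$j=l=\infty$ gives pathwise uniqueness on $[0,T_0]$. For $j<\infty$ the
coefficients of \eqref{small} are Lipschitz in $x$, with constants integrable
in time, so there is a classical solution $X^j$. By Proposition \ref{stab},
$X^j$ converges in probability, uniformly on $[0,T_0]$, to an adapted
c\`adl\`ag process $X$.

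By Fatou's lemma, $X$ satisfies \eqref{L2} with $\|f\|_{\mL^q_p}$ on the right,
first for continuous $f$ and hence for all $f$. Write
$$
b^j(X^j)-b(X)=(b^j-b^l)(X^j)+\big(b^l(X^j)-b^l(X)\big)+(b^l-b)(X),
$$
and let $j\to\infty$ and then $l\to\infty$. This shows that the drift integrals
converge. The stochastic integrals converge because $A^j$ is bounded and
$A^j_t(X^j_t)\to A_t(X_t)$ in probability for a.e.\ $t$. So $X$ solves
\eqref{small} with $j=\infty$.

The argument applies to every initial time and initial value. Thus existence
and uniqueness extend to all times, and the Markov property passes from $X^j$
to $X$.

\smallskip\noindent
(ii) \emph{The gradient estimate.} Fix $j<\infty$, $t\le T_0$ and a Lipschitz
function $\varphi$ with $|\varphi|\le1$. Let $u_s(x)$ be the expectation of
$\varphi(X^j_t)$ when $X^j$ starts from $x$ at time $s$. Because the
coefficients are Lipschitz,
$$
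K:=\sup_{s<t}\sqrt{t-s}\,\Lip(u_s)<\infty .
$$
We bound $K$ independently of $j$ and $\varphi$. Fix $s$ and $x$, put
$\ell=\sqrt{t-s}$, and let $\sqrt h\le\ell/2$. Then
$\Lip(u_{s+h})\le2K/\ell$. Define
$$
\bar u(x')=\E\,u_{s+h}\Big(x'+\int_s^{s+h}A^j_r(x)\dif M_r\Big).
$$
The stochastic integral has the law of $\mathcal N(0,hI)$ plus an independent
variable. So $\|\nabla^2\bar u\|_\infty\lesssim h^{-1/2}K/\ell$. By the Markov
property and Corollary \ref{step},
$|u_s-\bar u|\lesssim h^{(1+\delta)/2}K/\ell$ on the closed ball of radius
$\sqrt h$ about $x$. Therefore, for $|y|\le\sqrt h$,
$$
|u_s(x+y)-2u_s(x)+u_s(x-y)|
\lesssim\frac K\ell\Big(\frac{|y|^2}{\sqrt h}+h^{(1+\delta)/2}\Big).
$$
Given $0<|y|\le\ell/2$, take $\sqrt h=\frac\ell2(2|y|/\ell)^{2/(2+\delta)}$,
which lies in $[|y|,\ell/2]$. The right side is then at most
$c(K/\ell)\,|y|\,(|y|/\ell)^\gamma$, where $\gamma=\delta/(2+\delta)$. So the
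quantity $\omega(y)=\sup_x|u_s(x+y)-u_s(x)|/|y|$ satisfies
$$
\omega(y)\le\omega(2y)+c\,(K/\ell)(|y|/\ell)^\gamma .
$$
Let $\iota\le\frac12$. For $|y|>\iota\ell$ we have
$\omega(y)\le2/(\iota\ell)$. Doubling any smaller $y$ until it reaches this
range, we find $K\le2/\iota+c\,\iota^\gamma K$. A small $\iota$ gives
$K\le c$.

Letting $j\to\infty$ proves \eqref{grad} for \eqref{small}, for $t\le T_0$ and
Lipschitz $\varphi$. Bounded Lipschitz functions determine the total variation
norm, so it holds for all bounded Borel $\varphi$.

\smallskip\noindent
(iii) \emph{Large jumps.} The restriction of $N$ to $\{|z|\ge R\}$ has finitely
many atoms in bounded time and is independent of the rest of the noise.
Conditionally on it, \eqref{sde} is a succession of equations \eqref{small} on
deterministic intervals, joined by the maps $x\mapsto x+g_t(x,z)$. This usual
interlacing gives existence, uniqueness and the Markov property.

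Let $\tau_1$ be the time of the first large jump, and let
$t_1=t\wedge T_0\wedge\tau_1$. Given the large jumps, the law of $X_t(x)$ is
obtained from the law at time $t_1$ of the solution of \eqref{small} by a
Markov kernel that does not depend on $x$. By (ii), the left side of
\eqref{grad} is at most $c\|\varphi\|_\infty|x-y|\,\E t_1^{-1/2}$. Since
$\tau_1$ is exponential or infinite,
$$
\E t_1^{-1/2}\le(t\wedge T_0)^{-1/2}+\E\tau_1^{-1/2}\le c_T\,t^{-1/2}.
$$
This completes the proof. \qed

\section{Ergodicity}

We now assume the hypotheses of Theorem \ref{erg}. We keep the normalization of
Section 4 and fix $q$ so large that $\delta>0$. Let $U(x)=\sqrt{1+|x|^2}$.

\begin{lemma}\label{lyap}
Equation \eqref{sde} has a unique global solution. For $t>0$ the map
$x\mapsto P_t(x,\cdot)$ is continuous in total variation. There is $\kappa>0$
such that
\begin{equation}\label{U}
P_tU+\kappa\int_s^tP_{t'}U^{1+r}\dif t'\le P_sU+c(1+t-s),\qquad0\le s\le t .
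\end{equation}
\end{lemma}

\begin{proof}
Theorem \ref{main} gives a solution $X$ for the truncated drift $b\1_{B_j}$.
Let $\tau_j$ be the first time at which $|X_t|+\int_0^t|b(X_s)|\dif s\ge j$.
Any solution of \eqref{sde} agrees with $X$ up to $\tau_j$, since it can be
continued after its own such time as a solution of the truncated equation.

The first two derivatives of $U$ are bounded, and $X$ spends no time in null
sets. So It\^o's formula and {\bf (H$^b$)} give, for some $\kappa>0$,
$$
\E U(X_{T\wedge\tau_j})\le U(x)
+\E\int_0^{T\wedge\tau_j}\big(c+|b_1|-2\kappa U^{1+r}\big)(X_t)\dif t .
$$
Apply Lemma \ref{kry} with $m=1$, $\tau=\tau_j$ and $f=b_1$. Let $V$ consist of
the drift and the large jumps up to $\tau_j$, so that we can take
$v(t)=c+\E[\1_{t<\tau_j}|b(X_t)|]$. Recall that $|b_2|\lesssim U^{1+r}$. For
all $T$ below a threshold independent of $j$ and $x$, the factor
$T^{\delta/2}$ in \eqref{kry1} yields
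\begin{equation}\label{b1}
\E\int_0^{T\wedge\tau_j}|b_1(X_t)|\dif t
\le1+\kappa\,\E\int_0^{T\wedge\tau_j}U^{1+r}(X_t)\dif t .
\end{equation}
Hence
$$
\E U(X_{T\wedge\tau_j})+\kappa\,\E\int_0^{T\wedge\tau_j}U^{1+r}(X_t)\dif t
\le U(x)+c .
$$
The last two bounds imply $\mP(\tau_j\le T)\le cU(x)/j$, so there is no
explosion before $T$. Letting $j\to\infty$ and iterating in time gives the
global solution and \eqref{U}.

For $t\le T$, the kernels of the truncated equations converge to
$P_t(x,\cdot)$ in total variation, locally uniformly in $x$. They are
continuous by \eqref{grad}. The semigroup property covers larger $t$.
\end{proof}

\begin{lemma}\label{doeb}
For every $K>0$,
$\ \sup_{x,y\in B_K}\|P_2(x,\cdot)-P_2(y,\cdot)\|_{\Var}<2$.
\end{lemma}

\begin{proof}
Let $x\in B_K$ and $h=1/n$, with $n$ large. The variable
$h^{-1/2}\int_0^hA(x)\dif M$ has the law of a standard Gaussian plus an
independent variable with bounded second moment. So, for any $|y|\le1$, it lies
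in $y+B_{1/4}$ with probability at least $2c_*$, where $c_*>0$ is independent
of $x,y,h$.

Apply Corollary \ref{step} with the drift $b\1_{B_{K+1}}$. A large jump or an
exit from $B_{K+1}$ before time $h$ has probability $O(h)$. The freezing
remainder exceeds $\sqrt h/4$ with probability $O(h^{\delta/2})$. Thus, for
large $n$,
$$
\mP\big(|X_h(x)-x-\sqrt h\,y|\le\sqrt h/2\big)\ge c_* .
$$
Take $y=-x/(|x|\vee\sqrt h)$. On this event,
$|X_h|\le(|x|-\sqrt h/2)\vee(\sqrt h/2)$. If $\sqrt n\ge2K$, then $n$ such
steps give $P_1(x,B_{\sqrt h})\ge c_*^n$.

By Lemma \ref{lyap} we may also take $n$ so large that
$\|P_1(x',\cdot)-P_1(y',\cdot)\|_{\Var}\le1$ for $x',y'\in B_{\sqrt h}$.
Running two independent copies up to time $1$ now bounds the supremum in the
lemma by $2-c_*^{2n}$.
\end{proof}

We use Harris' theorem in the following form \cite[Section 3]{Ha}; see also
\cite{HM}. Suppose that a Markov kernel $\mathsf P$ satisfies
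$\mathsf PU\le\theta U+c$ with $\theta<1$, and that
$\|\mathsf P(x,\cdot)-\mathsf P(y,\cdot)\|_{\Var}$ is bounded away from $2$ on
each sublevel set of $U$. Then $\mathsf P$ has a unique invariant probability
measure $\mu$, and $|\mathsf P^n\varphi-\mu(\varphi)|\le ce^{-n/c}U$ whenever
$|\varphi|\le U$.

\begin{proof}[Proof of Theorem \ref{erg}]
(i) \emph{The invariant measure.} By Lemma \ref{lyap}, the Krylov--Bogoliubov
argument gives an invariant probability measure $\mu$ with
$\mu(U^{1+r})<\infty$. Suppose that $\mu'$ is another one. The normalized
positive and negative parts of $\mu-\mu'$ are invariant and at distance $2$.
Lemma \ref{doeb} shows that $P_2$ strictly decreases this distance, which is a
contradiction.

(ii) \emph{Its density.} Integrating \eqref{b1} against $\mu$, with
$j\to\infty$, gives $\mu(|b|)<\infty$. Apply Lemma \ref{kry} with $m=1$ and
$\tau=\infty$ to the stationary solution, for which $v$ is constant. By Remark
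\ref{lower}, $\mu(|f|)\le c_{p_0}\|f\|_{L^{p_0}(\R^d)}$ for every
$p_0\in(d,p]$. The claim follows by duality and interpolation with $L^1$.

(iii) \emph{The rates.} Let $r\ge0$ and $y(t)=P_tU(x)$. By \eqref{U} and
Jensen's inequality,
\begin{equation}\label{y}
y(t)+\kappa\int_s^ty(t')^{1+r}\dif t'\le y(s)+c,\qquad0\le s\le t\le2 .
\end{equation}
In particular $y\ge y(2)-c$ on $[0,2]$. Since $y^{1+r}\ge y$, this gives
$(1+2\kappa)P_2U\le U+c$. Harris' theorem applies to $P_2$ by Lemma
\ref{doeb}. As $P_tU\lesssim U$ for $t\le2$, we obtain \eqref{rate}.

Finally, let $r>0$. If $y(s)\le2^{k+1}$ and $y>2^k$ on $[s,t]$, then \eqref{y}
forces $t-s\le c\,2^{-kr}$. These lengths are summable in $k$. So $y$ falls
below a level independent of $x$ before time $1$, and \eqref{y} gives
$\sup_xP_1U(x)<\infty$. Applying $P_1$ to \eqref{rate} gives the uniform rate.
\end{proof}

\end{document}
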